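\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{constthm}[thm]{Construction--Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\kbar}{\bar k}
\newcommand{\Xbar}{\bar X}
\newcommand{\Ybar}{\bar Y}
\newcommand{\Xtilde}{\widetilde X}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\kpi}{$K(\pi,1)$}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
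\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}

\title[Cycle classes of sections and homology]{Cycle classes of sections
and the homology of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0cm
\parskip5pt

\begin{abstract}
Esnault and Wittenberg attached a cycle class with compact supports to
every section of the arithmetic fundamental group of a smooth separated
\kpi{} variety over a field. We give a short proof of their theorem. The
pro-\'etale cover defined by the section has the homology of a point, and
the cycle class is the image of the generator. We also shorten the proof
that this class is $\ell$-adically algebraic for curves over $p$-adic
fields when $\ell\neq p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, separated, geometrically connected variety of
dimension~$d$ over a field~$k$, and let $G_k$ be the absolute Galois group
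of~$k$. A rational point of~$X$ gives rise to a section of
$\pi_1(X)\to G_k$. It also has a cycle class in $H^{2d}_c(X,\Lambda(d))$,
where $\Lambda=\Z/N\Z$ and $N$ is invertible in~$k$. In view of
Grothendieck's section conjecture, one would like to recover the class from
the section, by a recipe that applies to all sections.

For proper curves, such classes go back to Parshin~\cite{Pa} and
Mochizuki~\cite{Mo}. The general result is due to Esnault and Wittenberg
\cite[Construction--Theorem~2.6]{EW}. If $X$ is a \kpi{}, a section~$s$ has
a cycle class of degree~$1$ on each finite level~$Y$ of the pro-\'etale
cover $X_s\to X$ that it defines. These classes are compatible with traces
and with change of coefficients, and they are the expected ones when $s$
comes from a point. Their proof starts from the class of the diagonal in
$\hat X\times X$, for a compactification~$\hat X$. It descends this class
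to~$\hat X$ by two inductions along the Leray spectral sequences of the
projections $\hat X\times Y\to\hat X$, and then checks the properties in
turn.

Other descriptions of the class are compared by Stix in
\cite[Chapter~6]{St13}. One characterises it by its compatibility with
norms in the tower, which requires control of an inverse limit of
cohomology groups. Another uses duality: for a proper curve over a $p$-adic
field, for instance, the class is Tate--Lichtenbaum dual to~$s^\star$.
(We quote this chapter from memory, and claim neither idea as ours.)
Closest to our point of view is the work of J.~Schmidt \cite[\S3]{Sch} on
projective curves. He regards $X_s$ as a model of the homotopy rational
point given by~$s$, and rephrases the construction in terms of the pullback
$R\Gamma(X,\Lambda)\to R\Gamma(k,\Lambda)$.

In this note we prove the theorem of Esnault and Wittenberg, in its full
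generality, by working on $X_s$ itself. Compactly supported cohomology is
not available there, but a homology group $H_0(S,\Lambda)$ can be defined
for any $k$-scheme~$S$ (Definition~\ref{defhom}), and on smooth varieties
Poincar\'e duality identifies it with~$H^{2d}_c$. The \kpi{} hypothesis
says that $X_s$ is geometrically acyclic. We therefore have maps
\[
\Lambda=H_0(\Spec k,\Lambda)\xleftarrow{\ \sim\ }H_0(X_s,\Lambda)
\longrightarrow H_0(Y,\Lambda)=H^{2d}_c(Y,\Lambda(d)),
\]
and the cycle class is the image of~$1$. All of its properties follow from
the functoriality of~$H_0$. No diagonal has to be descended, no spectral
sequence has to be followed up the tower, and no inverse limit has to be
computed. The one substantial input is Poincar\'e duality over~$\kbar$.
The argument occupies~\S\ref{secclass}, where we also check that it yields
the classes of~\cite{EW}.

In~\S\ref{secalg} we turn to proper curves over a $p$-adic field. A single
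self-intersection computation shows that the $\ell$-adic cycle class is
algebraic for $\ell\neq p$, which is \cite[Corollary~3.4]{EW}. As
in~\cite{EW}, Stix's theorem on the index~\cite{St10} follows. A proof of
the $p$-adic section conjecture, which would imply both statements in
genus at least~$2$, has recently been announced~\cite{OAI}. We make no use
of it.

\medskip
{\it Notation.} We fix a separable closure $\kbar$ of~$k$. For a
$k$-scheme~$S$, always quasi-compact and separated, we put
$\bar S=S\otimes_k\kbar$ and write $\epsilon\colon S\to\Spec k$ for the
structure morphism. Cohomology is \'etale, covers are finite \'etale, and
sections are continuous. We denote by $D(k)$ the derived category of
\'etale sheaves of abelian groups on $\Spec k$, that is, of discrete
$G_k$-modules. As in~\cite{EW}, compact supports are taken over~$k$, so
that $H^i_c(Y,-)=H^i(k,R\epsilon_!\,-)$.

\section{The cycle class of a section}\label{secclass}

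Let $k$ be any field and let $\Lambda=\Z/N\Z$, with $N$ invertible in~$k$.
Put $\Lambda^\vee=\Hom(\Lambda,\Q/\Z)=\frac1N\Z/\Z$. This is a free
$\Lambda$-module of rank one, which we distinguish from~$\Lambda$ only to
keep track of changes of~$N$.

Let $X$ be a geometrically connected variety over~$k$, let
$x\in X(\kbar)$, and let $\Xtilde$ be the universal pro-\'etale cover
of~$X$ at~$x$.

\begin{defn}\label{defkpi}
The variety $X$ is a \emph{\kpi{}} if $\varinjlim H^i(X',\Z/N\Z)=0$ for
every $i\geq1$ and every $N$ invertible in~$k$, where $X'$ runs through the
finite levels of $\Xtilde\to X$.
\end{defn}

Let $s$ be a section of $\pi_1(X,x)\to G_k$. The closed subgroup $s(G_k)$
corresponds to a pro-\'etale cover $X_s\to X$. We call its finite levels
$X_s\to Y\to X$ the \emph{neighbourhoods} of~$s$. They correspond to the
open subgroups containing $s(G_k)$, so they are geometrically connected.
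Since $\pi_1(X,x)=\pi_1(\Xbar,x)\rtimes s(G_k)$, we have
\begin{equation}\label{equniv}
X_s\otimes_k\kbar=\Xtilde .
\end{equation}
If $s$ is the section of a point $a\in X(k)$, then $G_k$ acts through~$s$
on the fibre $\pi_1(X,x)/s(G_k)$ of $X_s$ above~$a$. The neutral coset is
fixed, and so defines a point $\tilde a\in X_s(k)$ above~$a$.

For a $k$-scheme~$S$, set $C(S)=R\epsilon_\star\Lambda^\vee\in D(k)$. The
cohomology modules of this complex are the groups
$H^i(\bar S,\Lambda^\vee)$ \cite[VIII, 5.2]{SGA4}.

\begin{defn}\label{defhom}
We put
\[
H_0(S,\Lambda)=\Hom_{D(k)}\bigl(C(S),\Q/\Z\bigr).
\]
This group is covariant in~$S$, by $f_\star h=h\circ f^\star$, and
covariant in~$\Lambda$. The \emph{degree} is the map
$\epsilon_\star\colon H_0(S,\Lambda)\to H_0(\Spec k,\Lambda)=\Lambda$.
Every push-forward preserves it.
\end{defn}

We recall Poincar\'e duality \cite[XVIII, 2.9 and 3.2.6]{SGA4}. Let $Y$ be
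a smooth separated variety of pure dimension~$d$. There is a trace morphism
$\Tr_Y\colon R\epsilon_!A(d)[2d]\to A$, functorial in the
$\Lambda$-module~$A$. The groups $H^i(\Ybar,\Lambda^\vee)$ are finite and
vanish for $i>2d$, and cup-product followed by the trace is a perfect
pairing
\begin{equation}\label{eqPD}
H^{2d-i}_c(\Ybar,\Lambda(d))\times H^i(\Ybar,\Lambda^\vee)
\longrightarrow\Lambda^\vee\subset\Q/\Z .
\end{equation}
The \emph{degree} of $\beta\in H^{2d}_c(Y,\Lambda(d))$ is
$\Tr_Y(\beta)\in\Lambda$. For geometrically connected~$Y$, this is the
image of $\beta$ in $H^{2d}_c(\Ybar,\Lambda(d))=\Lambda$.

If $f\colon Z\to Y$ is a cover (resp.\ a rational point), we write
$f_\star$ for the trace (resp.\ the Gysin map) on compactly supported
cohomology. Thus the cycle class of a rational point~$a$ is
$\cl(a)=a_\star(1)$. In both cases $f_\star$ is obtained by applying
$R\epsilon_!$ to a morphism $f_\star\Lambda(e)[2e]\to\Lambda(d)[2d]$
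on~$Y$, where $e=\dim Z$, and one has $\Tr_Y\circ f_\star=\Tr_Z$ (see
\cite[XVIII, 2.9]{SGA4} and \cite[\S2.3]{Cycle}). As cup-product is
functorial in the coefficients, this gives the projection formula
\begin{equation}\label{eqproj}
\Tr_Y(f_\star\beta\cup -)=\Tr_Z(\beta\cup f^\star -)
\quad\text{as morphisms $C(Y)\to\Lambda^\vee$ in $D(k)$,}
\end{equation}
for all $\beta\in H^{2e}_c(Z,\Lambda(e))$.

The next proposition is a standard way of reading these facts over~$k$. It
involves neither sections nor the \kpi{} condition.

\begin{prop}\label{propdual}
For $Y$ smooth and separated of pure dimension~$d$, the map
\[
H^{2d}_c(Y,\Lambda(d))\longrightarrow H_0(Y,\Lambda),\qquad
\beta\longmapsto\Tr_Y(\beta\cup-),
\]
is an isomorphism. It respects degrees, push-forwards along covers and
rational points, and reduction of coefficients.
\end{prop}

\begin{proof}
Cup-product and the trace define a morphism
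\[
R\epsilon_!\Lambda(d)[2d]\longrightarrow
R\mathcal{H}om\bigl(C(Y),\Q/\Z\bigr)
\]
in $D(k)$. Since $C(Y)$ is bounded with finite cohomology and $\Q/\Z$ is
divisible, the cohomology of the target in degree~$-i$ is
$\Hom(H^i(\Ybar,\Lambda^\vee),\Q/\Z)$. By~\eqref{eqPD}, the morphism is an
isomorphism. Applying $H^0(k,-)$ gives the first assertion.

The restriction of $\Tr_Y(\beta\cup-)$ along $\Lambda^\vee\to C(Y)$ is
multiplication by $\Tr_Y(\beta)$, so degrees agree. Push-forwards agree
by~\eqref{eqproj}. For a reduction map $\rho\colon\Lambda\to\Lambda'$, we
have $\Tr_Y(\rho\beta\cup-)=\Tr_Y(\beta\cup\rho^\vee-)$, because
cup-product and the trace are functorial in the coefficients.
\end{proof}

\begin{constthm}[Esnault--Wittenberg]\label{thmmain}
Let $X$ be a smooth, separated, geometrically connected \kpi{} variety of
dimension~$d$ over~$k$, and let $s$ be a section of $\pi_1(X,x)\to G_k$.
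For each neighbourhood $Y$ of~$s$, including $Y=X$, and each
$\Lambda=\Z/N\Z$ with $N$ invertible in~$k$, there is a canonical class
$\alpha(\Lambda,Y)\in H^{2d}_c(Y,\Lambda(d))$, with the following
properties.
\begin{itemize}
\item[(i)] The classes are compatible with the trace maps between
neighbourhoods and with reduction of coefficients. In particular, for each
prime $\ell$ invertible in~$k$, they form an element
\[
\tilde\alpha\in\varprojlim_m\,\varprojlim_Y H^{2d}_c(Y,\Z/\ell^m\Z(d)).
\]
\item[(ii)] Each $\alpha(\Lambda,Y)$ has degree~$1$.
\item[(iii)] If $s$ is the section of $a\in X(k)$, then
$\alpha(\Lambda,Y)=\cl(a_Y)$, where $a_Y\in Y(k)$ is the image
of~$\tilde a$. Thus $\tilde\alpha$ is the cycle class of~$\tilde a$.
\end{itemize}
\end{constthm}

\begin{proof}
The scheme $\Xtilde$ is connected, and \'etale cohomology commutes with the
limit that defines it \cite[VII, 5.8]{SGA4}. So, by~\eqref{equniv} and
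Definition~\ref{defkpi}, the map $\epsilon^\star\colon\Lambda^\vee\to
C(X_s)$ is an isomorphism in $D(k)$. Hence
\[
\deg\colon H_0(X_s,\Lambda)\longrightarrow\Lambda
\]
is bijective. Let $[s]$ be the unique element of degree~$1$. We define
$\alpha(\Lambda,Y)$ as its push-forward to
$H_0(Y,\Lambda)=H^{2d}_c(Y,\Lambda(d))$.

Push-forwards compose and preserve degrees, which gives the compatibility
with traces and~(ii). Reduction of coefficients commutes with push-forwards
and sends $[s]$ to an element of degree~$1$, hence to~$[s]$. This
completes~(i). In the situation of~(iii), the element $\tilde a_\star(1)$
has degree~$1$, so it equals~$[s]$. Its image on~$Y$ is
$(a_Y)_\star(1)=\cl(a_Y)$.
\end{proof}

\begin{rmk}\label{rmkcompare}
These are the classes of~\cite{EW}. Let $j\colon Y\hookrightarrow\hat Y$ be
a compactification, and let $p$ and $q$ be the projections of
$\hat Y\times Z$, for a neighbourhood $\pi\colon Z\to Y$. The class
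$\alpha'$ that Esnault and Wittenberg attach to~$Y$ satisfies, by its
definition,
\[
p^\star\alpha'=[\Gamma_\pi]\quad\text{in }
H^{2d}(\hat Y\times Z,(j\times1)_!\Lambda(d))
\]
for a suitable~$Z$, where $\Gamma_\pi$ is the graph of~$\pi$. Let
$\beta\in H^{2d}_c(Z,\Lambda(d))$. Multiply both sides by $q^\star\beta$,
which lands in $H^{4d}_c(Y\times Z,\Lambda(2d))$, and take the trace along
$Y\times Z\to Y$. The projection formula yields
$\deg(\beta)\,\alpha'=\pi_\star\beta$. For $\beta=\alpha(\Lambda,Z)$, this
reads $\alpha'=\alpha(\Lambda,Y)$.
\end{rmk}

\section{Algebraicity for curves over \texorpdfstring{$p$}{p}-adic
fields}\label{secalg}

Let now $k$ be a finite extension of $\Q_p$ and let $\ell\neq p$ be a
prime. All curves in this section are smooth, proper and geometrically
connected over~$k$. Cohomology with $\Zl$-coefficients is the inverse limit
of cohomology with finite coefficients, and we tensor it with $\Ql$ to get
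$\Ql$-coefficients.

On a curve~$Y$, cup-product and the trace define a symmetric pairing
\[
H^2(Y,\Zl(1))\times H^2(Y,\Zl(1))\longrightarrow H^2(k,\Zl(1))=\Zl,
\]
which we write $u\cdot v$ and extend to $\Ql$-coefficients. The projection
formula gives $\pi^\star u\cdot v=u\cdot\pi_\star v$ for a cover~$\pi$, and
\begin{equation}\label{eqconst}
\epsilon^\star c\cdot v=c\deg(v)\qquad\text{for }c\in H^2(k,\Ql(1)).
\end{equation}
The following lemma is well known, and is also used in~\cite{EW}.

\begin{lem}\label{lemzero}
Every class of degree~$0$ in $H^2(Y,\Ql(1))$ is of the form
$\epsilon^\star c$. In particular, its square is zero.
\end{lem}

\begin{proof}
Let $J$ be the Jacobian of~$Y$ and let $n=\ell^m$. The Weil pairing and
local duality show that $H^2(k,J[n])$ is dual to $J(k)[n]$. As $n$ is prime
to~$p$, the Euler characteristic of $J[n]$ is trivial, so $H^1(k,J[n])$ has
order $|J(k)[n]|^2$ (see \cite[I.2.3, I.2.8]{Mi}). The torsion subgroup of
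$J(k)$ is finite \cite[I.3.3]{Mi}. Hence one integer $t>0$ kills
$H^1(k,J[n])$ for all~$m$.

The Hochschild--Serre spectral sequence gives an exact sequence
\[
H^2(k,\mmu_n)\longrightarrow
\ker\bigl(\deg\colon H^2(Y,\mmu_n)\to\Z/n\Z\bigr)
\longrightarrow H^1(k,J[n]).
\]
So if $u\in H^2(Y,\Zl(1))$ has degree~$0$, the image of $tu$ in
$H^2(Y,\mmu_n)$ lifts to $H^2(k,\mmu_n)$ for each~$m$. These groups being
finite, the lifts can be chosen compatibly. The last assertion follows
from~\eqref{eqconst}.
\end{proof}

Let $X$ be a curve of genus $g\geq1$, hence a \kpi{}, and let $s$ be a
section. Write $\alpha_Y\in H^2(Y,\Zl(1))$ for the class given by
Theorem~\ref{thmmain} on a neighbourhood~$Y$, and put $\alpha=\alpha_X$.
The proof below combines two ideas from~\cite{EW}: divisibility by the
degrees of neighbourhoods (Proposition~3.2 there), and Stix's suggestion to
square a class of degree~$0$ (Remarks~3.7~(ii) there). Taking the square on
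the neighbourhood rather than on~$X$ removes the need for the retraction
and the adjunction formula used in that paper.

\begin{prop}\label{propalg}
Let $P$ be a closed point of~$X$ and let $\lambda=\cl(P)/\deg(P)$. Then
$\alpha=\lambda$ in $H^2(X,\Ql(1))$.
\end{prop}

\begin{proof}
The line bundle $\mathcal O_X(P)$ is trivial on~$P$, so
$\lambda\cdot\lambda=0$. Let $\pi\colon Y\to X$ be a neighbourhood of
degree~$\delta$. The class $\pi^\star\lambda-\delta\alpha_Y$ has
degree~$0$, hence square zero by Lemma~\ref{lemzero}. Expanding, and using
$\pi_\star\alpha_Y=\alpha$, we find
\[
2\,\lambda\cdot\alpha=\delta\;\alpha_Y\cdot\alpha_Y\in\delta\,\Zl .
\]
For any~$m$, the subgroup generated by $s(G_k)$ and by the kernel of
$\pi_1(\Xbar,x)\to\pi_1(\Xbar,x)^{\mathrm{ab}}/\ell^m$ defines a
neighbourhood with $\delta=\ell^{2gm}$. Therefore $\lambda\cdot\alpha=0$.
By Lemma~\ref{lemzero} again, $\alpha-\lambda=\epsilon^\star c$ for
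some~$c$, and~\eqref{eqconst} gives $c=(\alpha-\lambda)\cdot\lambda=0$.
\end{proof}

\begin{cor}[{\cite[Corollary~3.4]{EW}, \cite{St10}}]
The class $\alpha\in H^2(X,\Zl(1))$ comes from
$\varprojlim\Pic(X)/\ell^m$. The index of~$X$ is a power of~$p$.
\end{cor}

\begin{proof}
In the Kummer exact sequence
\[
0\longrightarrow\varprojlim\Pic(X)/\ell^m\longrightarrow H^2(X,\Zl(1))
\longrightarrow\varprojlim\Br(X)[\ell^m],
\]
the last group is torsion-free. By Proposition~\ref{propalg}, a nonzero
multiple of~$\alpha$ maps to zero in it, and hence so does~$\alpha$.
Reducing modulo~$\ell$, we obtain a divisor whose degree is congruent
to~$1$ modulo~$\ell$. Thus no prime other than~$p$ divides the index.
\end{proof}

\end{document}
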